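\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lm}[prop]{Lemma}
\newtheorem*{mainthm}{Theorem}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dR}{\mathcal{H}}
\newcommand{\tM}{\tilde{M}}

\begin{document}

\title{Cup products and the height strata\\ in the moduli of abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$. The formal
Brauer group $\Phi_A$ of an abelian surface $A$ over $k$ has height $1$, $2$
or $\infty$, and this invariant stratifies the moduli space. Van der Geer and
Katsura \cite{GK2} gave the strata a scheme structure by means of Witt vector
cohomology, computed their classes, and found that the smallest one has
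multiplicity~$2$. The purpose of this paper is to derive their results from a
short computation of the local equations of the strata.

We first state the results. Let $M$ be the moduli stack $\mathcal{A}_2$ of
principally polarized abelian surfaces over $k$, or its cover
$\mathcal{A}_{2,n}$ of level $n\geq 3$ prime to $p$. Let $\pi:\XX\to\tM$ be the
universal family over the Igusa (or Delaunay--Voronoi) compactification. Put
$v=c_1(\pi_*\Omega^2_{\XX/\tM})$, where on the degenerate fibres $\Omega^2$
means the dualizing sheaf, that is, the sheaf of $2$-forms with logarithmic
poles. Let $M^{(h)}\subset\tM$ be the reduced locus where the height is at
least $h$. For $h=2,3$ let $M_F^{(h)}\subset \tM$ be the zero scheme of the
Frobenius map on $R^2\pi_*W_{h-1}(\OO_\XX)$, and write $M_F^{(\infty)}$ for
$M_F^{(3)}$. The following two theorems of \cite{GK2} are proved here for
every $p$, including $p=2$.

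\begin{mainthm}
In $CH^*_{\mathbf Q}(\tM)$ one has
$$
 [M_F^{(2)}]=(p-1)v,\qquad [M_F^{(\infty)}]=(p-1)(p^2-1)v^2 .
$$
\end{mainthm}

\begin{mainthm}
As cycles on $\tM$ one has
$$
 M_F^{(2)}=M^{(2)},\qquad M_F^{(\infty)}=2M^{(\infty)} ,
$$
and $M_F^{(2)}$ is non-singular away from $M_F^{(\infty)}$.
\end{mainthm}

The proof runs as follows. Apart from finitely many points, $M_F^{(2)}$ is
covered by charts on which $R^1\pi_*\OO_\XX$ has a basis of the form $e,Fe$.
Write $F^2e=\alpha e+\beta Fe$. We show that in $M$ the two strata are given by
$$
 M_F^{(2)}:\ \alpha=0,\qquad\qquad M_F^{(\infty)}:\ \alpha=\beta^2=0 .
$$
To see this, we lift $e$ to a class $\tilde e$ with coefficients in $W_2$ and
apply $F$ to $\tilde e\cup F\tilde e$. The result is a product of two factors.
One is $\beta$, and the polarization shows that the other is a unit times
$\beta$. A single differentiation shows that $d\alpha$ and $d\beta$ are
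independent.

In \cite{GK2} the tangent spaces are studied through the cohomology of the
sheaves $B_i\Omega^1$ and $Z_i\Omega^1$, and the exact multiplicity is obtained
by comparison with the formula of Ekedahl and van der Geer \cite{G} for the
class of the supersingular locus. The corresponding strata for K3 surfaces were
treated by Ogus \cite{Og} with families of K3 crystals, and by Ekedahl and van
der Geer \cite{EG} with flag spaces and a Pieri formula. None of these tools is
needed here, and we assume nothing about the dimensions or the components of
the strata. We do keep from \cite{GK1,GK2} the two maps $\phi_1,\phi_2$ which
define the strata, and the idea of reading off the classes from their
semi-linearity.

Some other ingredients also have precedents. The use of a cyclic vector is in
the spirit of Oort's Cayley--Hamilton method \cite{Oo}. The differentiation
adapts the usual proof of Igusa's theorem on the Hasse invariant \cite{KM}, and
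it recovers a case of Koblitz's results on $p$-rank strata \cite{K}. A related
``second Hasse invariant'' of weight $p^2-1$, constructed from the $p$-torsion
rather than from $\HH^2(W_2)$, and its vanishing along the supersingular locus
are studied in \cite{B}, \cite[\S 6]{P} and \cite[\S 3.5]{Y}. The step which we
have not found in the literature is the factorization of $\phi_2$ in
Propositions \ref{prop:cup} and \ref{prop:dR}.

\section{Preliminaries}

Points are $k$-valued, and neighbourhoods are taken in the \'etale topology. We
write $W_i$ for $W_i(\OO_X)$, and $F$, $V$, $R$ and $[\ ]$ for the absolute
Frobenius, the Verschiebung, the restriction and the Teichm\"uller lift. The
maps $F$ and $R$ respect cup products, and $F$ commutes with $V$ and $R$. The
identity $(a_0,a_1)(0,y)=(0,a_0^py)$ in $W_2$ gives
\begin{equation}\label{eq:proj}
 x\cup Vy=V(FRx\cup y)\qquad
 \text{for } x\in\HH^i(X,W_2),\ y\in \HH^j(X,\OO_X).
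\end{equation}

We recall the shape of the compactification (see \cite{FC,Al}, and
\cite[\S1]{Mu}, \cite[\S\S3--4]{AN} for the fibres). It is smooth of
dimension $3$, the morphism $\pi$ is proper and flat, and the fibres $X$ over
the boundary are of two kinds.

\begin{itemize}
\item \emph{Rank $1$.} Here $X$ is a cycle of $m\geq1$ $\mathbf P^1$-bundles
over an elliptic curve $E$, the infinity section of each being glued to the
zero section of the next by a translation. These fibres lie over a smooth
surface $\Delta$. The description holds in families locally on $\Delta$, and
the morphism $\Delta\to\mathcal A_1$ given by $E$ is smooth. We identify $E$
with one of the double curves of $X$.

\item \emph{Rank $2$.} These fibres occur in codimension $2$. Here $X$ is glued
from complete toric varieties $X_\sigma$ indexed by the cells of a real
$2$-torus $T$. The restriction maps, taken with the incidence signs, give a
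resolution of $\OO_X$ whose terms are the direct images of
$\bigoplus_{\dim\sigma=j}\OO_{X_\sigma}$ for $j=2,1,0$.
\end{itemize}

Put $H=R^1\pi_*\OO_\XX$ and $L=R^2\pi_*\OO_\XX$.

\begin{lm}\label{lm:bundles}
{\rm (1)} For a fibre $X$ of rank $1$, the restriction
$\HH^1(X,\OO_X)\to\HH^1(E,\OO_E)$ is surjective, and its kernel is a line on
which $F$ is bijective.

{\rm (2)} For a fibre $X$ of rank $2$, the map $F$ is bijective on each
$\HH^i(X,\OO_X)$.

{\rm (3)} The sheaves $H$ and $L$ are locally free of ranks $2$ and $1$ and
commute with base change. The cup product is alternating and gives
$\wedge^2H\cong L$.
\end{lm}

\begin{proof}
In rank $1$, let $\nu:X'\to X$ be the normalization and $C$ the union of the
double curves, and consider
$$
 0\to\OO_X\to\nu_*\OO_{X'}\to\OO_C\to0 .
$$
Translations act trivially on $\HH^i(E,\OO_E)$. Hence
$\HH^i(\OO_{X'})\to\HH^i(\OO_C)$ is the endomorphism
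$(x_j)\mapsto(x_j-x_{j+1})$ of $\HH^i(E,\OO_E)^m$, with indices modulo $m$. Its
kernel and cokernel are both $\HH^i(E,\OO_E)$. This proves (1) and shows that
the connecting map $\partial:\HH^1(E,\OO_E)\to\HH^2(X,\OO_X)$ is bijective. As
$\partial(1_E)\cup x=\pm\partial(x|_E)$, the cup product on $\HH^1(X,\OO_X)$ is
not zero.

In rank $2$, the sheaves $\OO_{X_\sigma}$ have no higher cohomology. The
resolution therefore gives $\HH^i(X,\OO_X)=\HH_{2-i}(T,\mathbf F_p)\otimes k$,
with $F$ acting through $k$. This proves (2).

Thus $h^i(\OO_X)=1,2,1$ for all fibres, and the first assertion of (3) follows
because $\tM$ is reduced. For an abelian surface, $\HH^*(\OO)$ is the exterior
algebra on $\HH^1(\OO)$. By density the cup product is alternating everywhere.
The map of line bundles $\wedge^2H\to L$ is an isomorphism outside codimension
$2$, hence an isomorphism.
\end{proof}

By duality we have $c_1(L)=-v$. The argument for the next lemma goes back to
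Serre \cite{S}.

\begin{lm}\label{lm:lift}
Let $X$ be the pull-back of $\XX$ to an affine scheme over $\tM$. Then
$R:\HH^1(X,W_2)\to\HH^1(X,\OO_X)$ is surjective, and the sequence
$$
 0\to\HH^2(X,\OO_X)\xrightarrow{V}\HH^2(X,W_2)\xrightarrow{R}\HH^2(X,\OO_X)\to0
$$
is exact.
\end{lm}

\begin{proof}
Since $\HH^3(X,\OO_X)=0$, it suffices to show that the connecting map
$\partial:\HH^1(\OO_X)\to\HH^2(\OO_X)$ of $0\to\OO_X\to W_2\to\OO_X\to0$ is
zero. This map is $p$-linear and functorial, so it comes by base change from a
$p$-linear map $H\to L$. We may therefore test it on an abelian surface $A$
over $k$.

Let $\mu$ be the addition of $A$ and put $\theta=\mu^*-p_1^*-p_2^*$. By the
K\"unneth formula $\theta$ kills $\HH^1(A,\OO_A)$, so it kills the image of
$\partial$. But for a basis $x,y$ of $\HH^1(A,\OO_A)$ we have
$\theta(x\cup y)=x\otimes y-y\otimes x\neq0$. Hence $\partial=0$.
\end{proof}

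We can now describe the strata as in \cite{GK1,GK2}. The $p$-linear map $F$ on
$L$ is a section $\phi_1$ of $L^{1-p}$, and $M_F^{(2)}$ is its zero scheme.
Over $M_F^{(2)}$ the map $F$ vanishes on the two outer terms of the sequence in
Lemma \ref{lm:lift}. Hence there is a unique additive map $\phi_2$ on
$\HH^2(X,\OO_X)$ such that
$$
 F\zeta=V\phi_2(R\zeta)\qquad\text{for all }\zeta\in\HH^2(X,W_2).
$$
It is compatible with base change. It is $p^2$-linear, because
$F([a]\zeta)=[a^p]F\zeta$ and $[a^p]Vy=V(a^{p^2}y)$. So $\phi_2$ is a section of
$L^{1-p^2}$ on $M_F^{(2)}$, and $M_F^{(\infty)}$ is its zero scheme.

The link with the height is standard. By Artin and Mazur \cite[II.4.3]{AM}, the
Cartier module of $\Phi_X$ for a fibre $X$ is $N=\HH^2(X,W(\OO_X))$, and
$N/V^iN=\HH^2(X,W_i)$ since $\dim X=2$. A one-dimensional formal group has
height greater than $i$ if and only if its Cartier module satisfies
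$FN\subset V^iN$ (see \cite{H}). Therefore
\begin{equation}\label{eq:red}
 (M_F^{(h)})_{\rm red}=M^{(h)}\qquad(h=2,3).
\end{equation}
In the same way $F\neq0$ on $\HH^1(E,W_2)$ for every elliptic curve $E$, as its
formal group has height at most $2$. Finally, an abelian surface is
supersingular if $F$ is nilpotent on $\HH^1(\OO)$, and its height is then
$\infty$. Indeed, $N\otimes\mathbf Q$ is the part of slope less than $1$ in
$\wedge^2\HH^1_{\rm cris}\otimes \mathbf Q$ (see \cite{I}), and this is zero
when all slopes of $\HH^1_{\rm cris}$ are $1/2$.

\section{The Cup Product}\label{sec:cup}

Let $\Sigma\subset M_F^{(2)}$ be the zero scheme of $F$ on $H$. By Lemma
\ref{lm:bundles} it is contained in $M$. Its points are the superspecial
surfaces.

Let $s$ be a point of $M_F^{(2)}$ outside $\Sigma$. Since $L=\wedge^2H$, the map
$F$ has rank $1$ on the fibre $H_s$. If a vector $e$ lies neither in its kernel
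nor in its image, then $e,Fe$ is a basis of $H_s$. Extend $e$ to an affine
neighbourhood $U$ of $s$ in $\tM$ on which $e,Fe$ is a basis of $H$. We call
$(U,e)$ a \emph{chart}, and define functions $\alpha,\beta$ on $U$ by
\begin{equation}\label{eq:one}
 F^2e=\alpha e+\beta Fe .
\end{equation}
The class $z=e\cup Fe$ generates $L$, and $Fz=Fe\cup F^2e=-\alpha z$. So in $U$
the stratum $M_F^{(2)}$ is the subscheme $Z$ defined by $\alpha=0$.

Let $X$ be the family over $Z$. By Lemma \ref{lm:lift} we can lift $e$ to
$\tilde e\in\HH^1(X,W_2)$. By (\ref{eq:one}) the class
$F^2\tilde e-[\beta]F\tilde e$ is killed by $R$. Hence there are functions
$\gamma,\delta$ on $Z$ with
\begin{equation}\label{eq:two}
 F^2\tilde e=[\beta]F\tilde e+V(\gamma e+\delta Fe).
\end{equation}

\begin{prop}\label{prop:cup}
On $Z$ we have $\phi_2(z)=-\beta\gamma z$.
\end{prop}

\begin{proof}
The class $\tilde e\cup F\tilde e$ lifts $z$. Moreover
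$F(\tilde e\cup\tilde e)=V\phi_2(e\cup e)=0$. By (\ref{eq:two}) and
(\ref{eq:proj}), and since $F^2e=\beta Fe$ on $Z$, we get
\begin{align*}
 F(\tilde e\cup F\tilde e)
 &=[\beta]F(\tilde e\cup\tilde e)+F\tilde e\cup V(\gamma e+\delta Fe)\\
 &=V\bigl(\beta Fe\cup(\gamma e+\delta Fe)\bigr)=V(-\beta\gamma z).\qedhere
\end{align*}
\end{proof}

\section{The de Rham Cohomology}

In this section we work over $M$. Let $\dR$ be the first relative de Rham
cohomology, with its Gauss--Manin connection $\nabla$ and its Hodge sequence
$$
 0\to\EE\to\dR\to H\to0,\qquad \EE=\pi_*\Omega^1_{\XX/M}.
$$
The polarization gives a perfect alternating form $\langle\ ,\ \rangle$ on
$\dR$, for which $\EE$ is Lagrangian. Frobenius acts $p$-linearly on $\dR$,
compatibly with its action on $H$, and $\nabla\circ F=0$. We use two classical
facts about the fibre $A$ over a point $s$.

\begin{itemize}
\item[(A)] \emph{Kodaira--Spencer} \cite[III.9]{FC}. The map
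$t\mapsto(\nabla_t \bmod\EE)$ identifies $T_sM$ with the space of symmetric
maps $\EE_s\to H_s=\EE_s^\vee$. In particular, evaluation at a non-zero vector
of $\EE_s$ maps $T_sM$ onto $H_s$.

\item[(B)] \emph{The Dieudonn\'e module} \cite[\S5]{Od}, \cite[II.7.1]{I},
\cite[5.1]{BBM}. The free $W(k)$-module $D=\HH^1_{\rm cris}(A)$ has operators
$F,V$ with $FV=VF=p$. One has $D/pD=\dR_s$ and $D/V^iD=\HH^1(A,W_i)$,
compatibly with $F$, $V$ and the projections to $H_s$. On $\dR_s$ the kernel of
$F$ is $\EE_s$, and $\langle Fx,y\rangle=\langle x,Vy\rangle^p$.
\end{itemize}

\begin{lm}\label{lm:finite}
The locus $\Sigma$ is finite.
\end{lm}

\begin{proof}
By (B), the sections $Fx$ of $\dR$ generate a subbundle of rank $2$, and they
are horizontal. Over $\Sigma$ this subbundle lies in $\EE$, so it equals $\EE$.
Thus $\EE$ is stable under $\nabla$ along $\Sigma$. By (A), $\Sigma$ has no
non-zero tangent vector.
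\end{proof}

\begin{prop}\label{prop:dR}
Let $(U,e)$ be a chart which does not meet the boundary.

{\rm (1)} At every point of $Z$ the differentials $d\alpha$ and $d\beta$ are
linearly independent.

{\rm (2)} There is a unit $u$ on $Z$ such that $\gamma=u^{p-1}\beta$.
\end{prop}

\begin{proof}
Lift $e$ to a section $f$ of $\dR$ over $U$, and put
$$
 \eta=F^2f-\beta Ff-\alpha f,\qquad u=\langle\eta,f\rangle .
$$
By (\ref{eq:one}), $\eta$ is a section of $\EE$. Let $s$ be a point of $Z$. In
$\dR_s$ we have
$$
 \eta=Fx\qquad\text{with}\quad x=Ff-\beta^{1/p}f .
$$
The image $Fe-\beta^{1/p}e$ of $x$ in $H_s$ is not zero, so $\eta(s)\neq0$
by (B).

(1) The sections $Ff$ and $F^2f$ are horizontal and $\alpha(s)=0$. So for
$t\in T_sM$ we have
$$
 \nabla_t\eta\bmod\EE=-d\alpha(t)\,e-d\beta(t)\,Fe .
$$
By (A) the left side takes every value in $H_s$. This proves (1).

(2) By (1) the scheme $Z$ is smooth, so it suffices to check the assertion at
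each point $s$. From now on everything is evaluated at $s$. The vector $\eta$
is orthogonal to $\EE_s$. It is also orthogonal to $Ff$, since
$\langle Fx,Ff\rangle=\langle x,VFf\rangle^p=0$. As $\EE_s$, $Ff$ and $f$ span
$\dR_s$ and $\eta\ne0$, we conclude that $u\neq0$.

Lift $\tilde e\in D/V^2D$ to $\varepsilon\in D$. By (\ref{eq:two}) we can write
$$
 F^2\varepsilon-[\beta]F\varepsilon=Vc ,
$$
where $c\in D$ has image $\gamma e+\delta Fe$ in $H_s$. Now reduce modulo $p$.
Since $\varepsilon-f$ lies in $\EE_s=\ker F$, we get $Vc=\eta$ in $\dR_s$. Hence
$$
 \gamma u=\langle\eta,c\rangle=\langle Fx,c\rangle=\langle x,Vc\rangle^p
 =\langle x,\eta\rangle^p=(\beta^{1/p}u)^p=\beta u^p ,
$$
and (2) follows.
\end{proof}

\section{Degenerate Abelian Surfaces}

As in \cite[\S8]{GK2}, the behaviour at the boundary is governed by the
elliptic curve $E$. We use Igusa's theorem that the Hasse invariant has only
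simple zeros on the moduli stack $\mathcal A_1$ of elliptic curves
\cite[12.4.3]{KM}.

\begin{prop}\label{prop:boundary}
Let $s$ be a point of $M_F^{(2)}$ in the boundary. Then $M_F^{(2)}$ is a
non-singular surface at $s$, and $\phi_2(s)\neq0$.
\end{prop}

\begin{proof}
By Lemma \ref{lm:bundles}(2) the point $s$ lies in $\Delta$. By parts (1) and
(3) of the same lemma, the restriction of $\phi_1=\det(F|H)$ to $\Delta$ is
locally a unit times the Hasse invariant of $E$. Since
$\Delta\to\mathcal A_1$ is smooth, Igusa's theorem shows that $\phi_1$ has
non-zero differential at $s$. This proves the first assertion.

Take a chart at $s$, and evaluate everything at $s$. By Proposition
\ref{prop:cup} we must show that $\beta\gamma\neq0$. By Lemma
\ref{lm:bundles}(1) the map $F$ is not nilpotent on $H_s$, so $\beta\neq0$.

The curve $E$ is supersingular. Hence $Fe|_E=0$, and $e|_E$ generates
$\HH^1(E,\OO_E)$. Furthermore $F$ maps $\HH^1(E,W_2)$ into $V\HH^1(E,\OO_E)$
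and kills the latter group. It follows that $F^2\tilde e|_E=0$. It also follows
that $F\tilde e|_E\neq0$, since otherwise $F$ would vanish on $\HH^1(E,W_2)$.
Restricting (\ref{eq:two}) to $E$, we find
$$
 V(\gamma e|_E)=-[\beta]F\tilde e|_E\neq0 .
$$
So $\gamma\neq0$.
\end{proof}

\section{The Classes of the Height Strata}

We now prove the two theorems of the introduction.

\begin{thm}\label{thm:mult}
The stratum $M_F^{(2)}$ is a normal Cartier divisor in $\tM$, non-singular
outside the finite subset $\Sigma$ of $M^{(\infty)}$. The stratum
$M_F^{(\infty)}$ is a Cartier divisor in $M_F^{(2)}$. As cycles,
$$
 M_F^{(2)}=M^{(2)},\qquad M_F^{(\infty)}=2M^{(\infty)} .
$$
\end{thm}

\begin{proof}
By Propositions \ref{prop:dR}(1) and \ref{prop:boundary}, $M_F^{(2)}$ is a
non-singular surface outside $\Sigma$, and $\Sigma$ is finite by Lemma
\ref{lm:finite}. Being locally defined by one equation in a smooth threefold,
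$M_F^{(2)}$ is a Cartier divisor, and it is normal by Serre's criterion. In
particular it is reduced, so it equals $M^{(2)}$ by (\ref{eq:red}).

By Proposition \ref{prop:boundary}, $M_F^{(\infty)}$ does not meet the
boundary. In a chart over $M$, Propositions \ref{prop:cup} and \ref{prop:dR}
give
$$
 \phi_2(z)=-u^{p-1}\beta^2z .
$$
So $M_F^{(\infty)}$ has the ideal $(\alpha,\beta^2)$ there, with $d\alpha$ and
$d\beta$ independent. Thus $\phi_2$ vanishes on no component of $M_F^{(2)}$,
and its zero scheme is a Cartier divisor. Every component of this divisor is a
curve. Its generic point therefore lies outside $\Sigma$, and its multiplicity
is $2$.

Finally, $F^2=0$ on $H_s$ whenever $s\in\Sigma$ or $\alpha(s)=\beta(s)=0$, so
all these points are supersingular and have infinite height. With
(\ref{eq:red}) this gives $\Sigma\subset M^{(\infty)}$ and
$(M_F^{(\infty)})_{\rm red}=M^{(3)}=M^{(\infty)}$.
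\end{proof}

\begin{thm}
In $CH^*_{\mathbf Q}(\tM)$ we have
$$
 [M_F^{(2)}]=(p-1)v,\qquad [M_F^{(\infty)}]=(p-1)(p^2-1)v^2 .
$$
\end{thm}

\begin{proof}
By Theorem \ref{thm:mult}, $M_F^{(2)}$ is the divisor of the section $\phi_1$
of $L^{1-p}$ on $\tM$, and $M_F^{(\infty)}$ is the divisor of the section
$\phi_2$ of $L^{1-p^2}$ on $M_F^{(2)}$. Since $c_1(L)=-v$, we obtain
$[M_F^{(2)}]=(p-1)v$, and the projection formula gives
$[M_F^{(\infty)}]=(p^2-1)v\cdot[M_F^{(2)}]$.
\end{proof}

In particular $[M^{(\infty)}]=\frac12(p-1)(p^2-1)v^2$. The Chern classes of the
Hodge bundle satisfy $\lambda_1=v$ and $\lambda_1^2=2\lambda_2$, so this is the
formula $[M^{(\infty)}]=(p-1)(p^2-1)\lambda_2$ of \cite{G}, which was an input
in \cite{GK2}.

\begin{thebibliography}{BBM}

\bibitem[Al]{Al} V. Alexeev, Complete moduli in the presence of semiabelian
group action, Ann. of Math. 155 (2002), 611--708.

\bibitem[AN]{AN} V. Alexeev and I. Nakamura, On Mumford's construction of
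degenerating abelian varieties, Tohoku Math. J. 51 (1999), 399--420.

\bibitem[AM]{AM} M. Artin and B. Mazur, Formal groups arising from algebraic
varieties, Ann. Sci. \'Ecole Norm. Sup. 10 (1977), 87--131.

\bibitem[BBM]{BBM} P. Berthelot, L. Breen and W. Messing, Th\'eorie de
Dieudonn\'e cristalline II, Lecture Notes in Math. 930, Springer, 1982.

\bibitem[B]{B} G. Boxer, Torsion in the coherent cohomology of Shimura
varieties and Galois representations, arXiv:1507.05922.

\bibitem[EG]{EG} T. Ekedahl and G. van der Geer, Cycle classes on the moduli of
K3 surfaces in positive characteristic, Selecta Math. 21 (2015), 245--291.

\bibitem[FC]{FC} G. Faltings and C.-L. Chai, Degeneration of abelian varieties,
Ergeb. Math. Grenzgeb. (3) 22, Springer, 1990.

\bibitem[G]{G} G. van der Geer, Cycles on the moduli space of abelian
varieties, in: Moduli of curves and abelian varieties, Vieweg, 1999, 65--89.

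\bibitem[GK1]{GK1} G. van der Geer and T. Katsura, On a stratification of the
moduli of K3 surfaces, J. Eur. Math. Soc. 2 (2000), 259--290.

\bibitem[GK2]{GK2} G. van der Geer and T. Katsura, Formal Brauer groups and the
moduli of abelian surfaces, arXiv:math/9912169; also in: Moduli of abelian
varieties, Progr. Math. 195, Birkh\"auser, 2001, 185--202.

\bibitem[H]{H} M. Hazewinkel, Formal groups and applications, Academic Press,
1978.

\bibitem[I]{I} L. Illusie, Complexe de de Rham--Witt et cohomologie
cristalline, Ann. Sci. \'Ecole Norm. Sup. 12 (1979), 501--661.

\bibitem[KM]{KM} N. Katz and B. Mazur, Arithmetic moduli of elliptic curves,
Ann. of Math. Studies 108, Princeton Univ. Press, 1985.

\bibitem[K]{K} N. Koblitz, $p$-adic variation of the zeta-function over
families of varieties defined over finite fields, Compositio Math. 31 (1975),
119--218.

\bibitem[Mu]{Mu} D. Mumford, On the Kodaira dimension of the Siegel modular
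variety, in: Lecture Notes in Math. 997, Springer, 1983, 348--375.

\bibitem[Od]{Od} T. Oda, The first de Rham cohomology group and Dieudonn\'e
modules, Ann. Sci. \'Ecole Norm. Sup. 2 (1969), 63--135.

\bibitem[Og]{Og} A. Ogus, Singularities of the height strata in the moduli of
K3 surfaces, in: Moduli of abelian varieties, Progr. Math. 195, Birkh\"auser,
2001, 325--343.

\bibitem[Oo]{Oo} F. Oort, Newton polygons and formal groups: conjectures by
Manin and Grothendieck, Ann. of Math. 152 (2000), 183--206.

\bibitem[P]{P} V. Pilloni, Higher coherent cohomology and $p$-adic modular
forms of singular weights, Duke Math. J. 169 (2020), 1647--1807.

\bibitem[S]{S} J.-P. Serre, Quelques propri\'et\'es des vari\'et\'es
ab\'eliennes en caract\'eristique $p$, Amer. J. Math. 80 (1958), 715--739.

\bibitem[Y]{Y} T. Yamauchi, The weight reduction of mod $p$ Siegel modular
forms for $GSp_4$, arXiv:1410.7894.

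\end{thebibliography}

\end{document}
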